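# Bounding Eve's Information in Covert Quantum Key Distribution without Recovery Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the bound on Eve's information with which Tahmasbi and Bloch established the security of covert quantum key distribution. The original argument rests on the recoverability theorem for relative entropy. Ours writes relative entropy as an integral of least-squares problems and completes a square. It applies directly in infinite dimension and recovers the bound with its original constants. It also gives a stronger inequality, quadratic rather than quartic in the distance between Bob's states. Short independent arguments treat the covertness and no-go theorems.

## I. Introduction

Quantum key distribution (QKD) is possible because an adversary cannot learn about non-orthogonal states without disturbing them [2]. In covert QKD, Alice and Bob must also hide from Eve that a protocol is running [3]. Alice's transmitter then stays idle almost all the time, and Eve's knowledge is governed by the relative entropy between what she sees with and without a pulse.

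Tahmasbi and Bloch [1] proposed a covert protocol based on pulse-position modulation (PPM). Their main theorem is its security bound [1, Theorem 3], whose general form is a refined data processing inequality [1, Theorem 4]. Suppose that two inputs are close to non-orthogonal pure states, up to a common mixed factor. If Bob's outputs are sufficiently distinguishable, the relative entropy of Eve's outputs must fall short of that of the inputs by an explicit amount.

The only proof we know of is the one in [1]. It applies the recoverability theorem [4, 5] to Eve's channel and realizes Bob's channel as a degraded complement of the recovered channel. Three fidelity lemmas then give the estimate. Lemm and Wilde had earlier used recoverability to limit cloning and broadcasting [6]. The depth of this route lies in the recoverability theorem, whose proofs use complex interpolation [4, 5], pinching on many copies [7], or, most recently, Poisson integrals on a strip [8].

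We show that no recovery map is needed. Relative entropy is an integral over $t\in(0,1)$ of least-squares problems, and for nearly pure inputs an explicit combination of two projectors nearly solves each of them. If Eve loses little relative entropy, she can do almost as well with operators on her own system. The difference between her operators for $t$ and $1-t$, once rescaled, nearly exchanges the two global states. Since it does not act on Bob's system, his two states must be close.

The integral formula is due to Pusz and Woronowicz [9] and Kosaki [10], and we include its short proof. Its resolvent form was used by Carlen and Vershynina to study the stability of data processing [11], and by Yang to upper-bound the loss of relative entropy through trial operators [12]. Our contribution is the square completion and the comparison of $t$ with $1-t$, which lead directly to Bob's fidelity.

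Theorems 1–4 are numbered as in [1]. The main proof is in Appendix B and uses only the facts in Section II. The security bound then follows by the same reduction as in [1]. Theorems 1 and 2 play no part in it.

## II. Notation

As in [1], the systems of the protocol are finite dimensional. Theorems 4 and 5 allow arbitrary separable Hilbert spaces. Logarithms are natural, except in Theorem 3 and its proof, where all entropies are in bits. We write $\bar t\triangleq1-t$, $\mathbb H_b$ for the binary entropy, and $\rho^{\rm unif}$ for a maximally mixed state. A unit vector $\phi$ also denotes its pure state.

Let $\rho=\sum_i r_i|a_i\rangle\langle a_i|$ and $\sigma=\sum_j s_j|b_j\rangle\langle b_j|$ be states written in orthonormal eigenbases. Their relative entropy is
$$
\mathbb D(\rho\|\sigma)=\sum_{i,j}w_{ij}\,r_i\log\frac{r_i}{s_j},\qquad w_{ij}\triangleq|\langle b_j|a_i\rangle|^2, \tag{1}
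$$
where terms with $w_{ij}r_i=0$ are omitted. When $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$, we set $\chi_2(\rho\|\sigma)\triangleq\operatorname{tr}(\rho^2\sigma^{-1})-1$. The fidelity, the sine distance and the Bures distance are
$$
F(\rho,\sigma)\triangleq\|\sqrt\rho\sqrt\sigma\|_1^2,\qquad C\triangleq\sqrt{1-F},\qquad \beta\triangleq\sqrt{2-2\sqrt F}.
$$
Since $\beta^2=2C^2/(1+\sqrt F)$, we have
$$
C^2\le\beta^2\le\frac{C^2}{1-C^2}. \tag{2}
$$

We use Uhlmann's theorem [13, 14] in the following form. Any two purifications of $\rho$ and $\sigma$ are at distance at least $\beta(\rho,\sigma)$. Equality can be attained with one purification prescribed, after enlarging the purifying space if necessary. Two standard consequences are that $C$ obeys the triangle inequality and does not increase under channels.

## III. Covert QKD Setup

We adopt the model of [1]. Alice uses $n$ times a transmitter $Q$ with idle state $|0\rangle$. Each output first crosses a fixed channel $\mathcal E$, called the probe, which Eve cannot alter. Eve then applies an isometry, keeps a system $E^n$, and forwards the rest to Bob. Through local operations and an authenticated public discussion with transcript $C$, Alice and Bob produce keys $S_A$ and $S_B$. They may also consume a shared secret $R$.

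We call the final state $\sigma$ and write $\rho^0_{E^n}$ for Eve's state when Alice is idle. Covertness is measured by $\|\sigma_{E^nC}-\rho^0_{E^n}\otimes\rho_C^{\rm unif}\|_1$.

## IV. Role of the Probe

Without a probe, no key can be generated covertly.

**Theorem 1.** *Let $\mathcal E=\mathrm{id}$, let $R$ be trivial, and set $K\triangleq\log\dim\mathcal H_{S_A}$. Suppose that $\mathbb P(S_A\ne S_B)\le\epsilon$, that $\|\sigma_{S_AC}-\rho^{\rm unif}_{S_A}\otimes\sigma_C\|_1\le\delta$, and that the transmitted state is within $\mu$ of $|0\rangle\langle0|^{\otimes n}$ in trace norm, where $\epsilon+\sqrt\mu\le1$. Then*
$$
(1-5\sqrt\mu-\epsilon-2\delta)K\le\mathbb H_b(\epsilon+\sqrt\mu).
$$

*Proof.* See Appendix A. ∎

The bound in [1] has three further non-negative terms on the right. The restriction on $R$ is implicit there, since otherwise both parties could output $R$.

## V. Protocol Description

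Fix a pulse $|\phi\rangle$ with $\langle0|\phi\rangle\ne0$. Let $\rho_Q^0$ and $\rho_Q^1$ be the probe outputs for $|0\rangle$ and $|\phi\rangle$, and assume $\operatorname{supp}\rho_Q^1\subseteq\operatorname{supp}\rho_Q^0$.

The protocol of [1] uses $\ell$ blocks of length $m=m_xm_v$. Block $i$ carries a single pulse, at a position indexed by $(X_i,V_i)\in\{1,\dots,m_x\}\times\{1,\dots,m_v\}$. Alice draws $X^\ell$ uniformly and privately.

To choose $V^\ell$, Bob announces a uniform pair $C'=(f,z)$, consisting of a hash function $f$ on $\{1,\dots,m_v\}^\ell$ and one of its $m_v^\ell/h$ values. The hash family is regular and two-universal: every preimage has $h$ elements, and distinct inputs collide with probability at most $h/m_v^\ell$. The secret $R$ selects $V^\ell$ uniformly in $f^{-1}(z)$. In block $i$, Bob keeps the $m_x$ positions compatible with $V_i$.

Reconciliation and privacy amplification produce the rest $C''$ of the transcript. We take this post-processing from [1] as given, with the guarantee
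$$
\|\sigma_{E^nC}-\sigma_{E^nC'}\otimes\rho^{\rm unif}_{C''}\|_1\le\epsilon_{\rm IR}+\delta_{\rm PA}. \tag{3}
$$

## VI. Protocol Analysis

### A. Covertness

**Theorem 2.** *Let $\chi\triangleq\chi_2(\rho_Q^1\|\rho_Q^0)$ and $\lambda_2>0$. If $\log h\ge\ell\chi/m_x+\log(2/\lambda_2^2)$, then*
$$
\|\sigma_{E^nC}-\rho^0_{E^n}\otimes\rho_C^{\rm unif}\|_1\le\sqrt{2\ell\chi/m}+\lambda_2+\epsilon_{\rm IR}+\delta_{\rm PA}.
$$

*Proof.* We use the collision computation familiar from leftover hashing [15]. Let $\omega\triangleq(\rho_Q^0)^{\otimes n}$, and let $\rho^{v}$ and $\sigma^{f,z}$ be the probe outputs given $V^\ell=v$ and given $C'=(f,z)$. For two pulse patterns, the trace below factors over positions. A shared pulse contributes $1+\chi$ and every other position contributes $1$. Averaging over Alice's data gives
$$
\operatorname{tr}(\rho^v\rho^{v'}\omega^{-1})=\prod_{i=1}^\ell\Big(1+\frac{\chi}{m_x}\mathbf 1\{v_i=v_i'\}\Big)\ge0 .
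$$
A sequence lies in $f^{-1}(z)$ with probability $h/m_v^\ell$, and two distinct sequences both do with probability at most $(h/m_v^\ell)^2$. Hence
$$
\mathbb E\operatorname{tr}\big((\sigma^{f,z})^2\omega^{-1}\big)\le\Big(1+\frac\chi m\Big)^\ell+\frac1h\Big(1+\frac\chi{m_x}\Big)^\ell\le e^{\ell\chi/m}+\frac{\lambda_2^2}2 .
$$
Pinsker's inequality, followed by Jensen's inequality in (1), gives $\|\rho-\sigma\|_1^2\le2\mathbb D(\rho\|\sigma)\le2\log\operatorname{tr}(\rho^2\sigma^{-1})$. Therefore
$$
\|\sigma_{Q^nC'}-\omega\otimes\rho_{C'}^{\rm unif}\|_1^2\le2\ell\chi/m+\lambda_2^2 .
$$
Eve's channel cannot increase this norm, and (3) completes the proof. ∎

**Remark 1.** In place of $\log(2/\lambda_2^2)$, [1] takes $\sqrt{\ell L}\,(2\log m_v+3)$ with $L=1+\log(4/\lambda_2)$. That choice satisfies our hypothesis, because $h\le m_v^\ell$ forces $L\le\ell$. Our first term is twice the $\lambda_1$ printed in [1], where Pinsker's inequality is applied with the constant that belongs to $\frac12\|\cdot\|_1$.

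### B. Security

We now turn to the main theorem. As in [1], Eve applies the same isometry $U$ to the $m_x$ retained positions of each block. Call its outputs $B$, for Bob, and $E$, for Eve. Let $\tau^x_{BE}$ be the output when the pulse is in position $x$, and $\rho^0_{BE}$ the output when there is no pulse. For $\lambda\ge0$ and $0<y\le1$, define
$$
\aleph(\lambda,y)\triangleq1-\Bigg(\lambda+\sqrt{\frac{2\lambda\sqrt{1-y}+\lambda^2}{y}}\Bigg)^2 .
$$

**Theorem 3.** *Let $y\triangleq|\langle0|\phi\rangle|^2$ and $\delta\triangleq C(|0\rangle\langle0|,\rho_Q^0)+C(\phi,\rho_Q^1)$. For every $U$, every $\varepsilon\in(0,1)$, and all $\eta^x\ge0$ such that*
$$
F(\tau_B^x,\rho_B^0)\le\aleph(\sqrt{\eta^x}+2\delta,\,y)-2\delta\sqrt{1-y}-\delta^2,
$$
*the smooth min-entropy satisfies*
$$
\frac1\ell\mathbb H^\varepsilon_{\min}(X^\ell|E^n)\ge\log m_x-\mathbb D(\rho_Q^1\|\rho_Q^0)+\frac1{m_x}\sum_x\log(1-\eta^x)-(2\log m_x+3)\sqrt{\frac{\log(1/\varepsilon)+1}{\ell}} .
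$$

**Remark 2.** The hypothesis is exactly that of [1]. We have collected a square in $\aleph$ and used $2\delta_0+\sqrt{\eta+4\sqrt\eta\,\delta_1+4\delta_1^2}=\sqrt\eta+2(\delta_0+\delta_1)$. The factor $1/\ell$ is missing from the statement printed in [1]. That version follows as well, because the min-entropy of classical data is non-negative.

Theorem 3 rests on a statement about general channels. Let $A=A'A''$, let $\phi^0,\phi^1$ be pure states of $A'$, and let $\nu$ be a state of $A''$. Set $y\triangleq F(\phi^0,\phi^1)$. For states $\rho_A^0$ and $\rho_A^1$, write $\rho_B^x$ and $\rho_E^x$ for their outputs under a channel and a complementary channel.

**Theorem 4.** *Suppose that $y>0$ and $C(\rho_A^x,\phi^x\otimes\nu)\le\delta_x$ for $x=0,1$, and set $\delta\triangleq\delta_0+\delta_1$. If $\eta\ge0$ satisfies*
$$
F(\rho_B^1,\rho_B^0)\le\aleph(\sqrt\eta+2\delta,\,y)-2\delta\sqrt{1-y}-\delta^2, \tag{4}
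$$
*then $\mathbb D(\rho_E^1\|\rho_E^0)\le\mathbb D(\rho_A^1\|\rho_A^0)+\log(1-\eta)$.*

We deduce it from a stronger inequality that has no side condition.

**Theorem 5.** *With $\epsilon\triangleq\beta(\rho_A^0,\phi^0\otimes\nu)+\beta(\rho_A^1,\phi^1\otimes\nu)$, we have*
$$
\mathbb D(\rho_A^1\|\rho_A^0)\ \ge\ \mathbb D(\rho_E^1\|\rho_E^0)+\frac y{15}\,\beta(\rho_B^0,\rho_B^1)^2-4\epsilon^2 . \tag{5}
$$

*Proof of Theorems 4 and 5.* See Appendix B. ∎

*Proof of Theorem 3.* Let $\tau_{XE}\triangleq\frac1{m_x}\sum_x|x\rangle\langle x|\otimes\tau_E^x$. For $\ell$ copies of a state whose classical part $X$ takes $m_x$ values, the equipartition bound [15, Corollary 3.3.7] states that
$$
\frac1\ell\mathbb H^\varepsilon_{\min}(X^\ell|E^n)\ge\mathbb H(X|E)_\tau-(2\log m_x+3)\sqrt{\frac{\log(1/\varepsilon)+1}\ell}.
$$
Moreover,
$$
\mathbb H(X|E)_\tau=\log m_x-\frac1{m_x}\sum_x\mathbb D(\tau_E^x\|\rho_E^0)+\mathbb D(\tau_E\|\rho_E^0),
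$$
and the last term is non-negative. For each $x$, let $A'$ be position $x$ and let $\nu=(\rho_Q^0)^{\otimes(m_x-1)}$. Apply Theorem 4, whose conclusion holds in any base, to the inputs $\rho_Q^0\otimes\nu$ and $\rho_Q^1\otimes\nu$ and the pure states $|0\rangle$ and $|\phi\rangle$. It gives $\mathbb D(\tau_E^x\|\rho_E^0)\le\mathbb D(\rho_Q^1\|\rho_Q^0)+\log(1-\eta^x)$, and the claim follows. ∎

### C. Example

For $y<1$, condition (4) forces $\eta\le y^2C(\rho_B^0,\rho_B^1)^4/(4(1-y))$. The gain in Theorem 4 is thus at most quartic in Bob's distance, whereas the gain in (5) is quadratic.

For a bosonic illustration, let the pulse be a coherent state of amplitude $\alpha=0.6$. Let the probe add $N=10^{-4}$ thermal photons, and suppose that Bob's fidelity equals that of the probe outputs. Then
$$
y=e^{-\alpha^2},\qquad F(\rho_B^0,\rho_B^1)=e^{-\alpha^2/(1+2N)},\qquad\delta_x^2=\frac N{1+N},\qquad\epsilon^2\le4N .
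$$
Condition (4) requires $\sqrt\eta+2\delta<0.105$, so Theorem 4 lowers the bound on Eve's relative entropy by less than $0.0043$ nats. Theorem 5 lowers it by more than $0.0137$ nats.

## Appendix A: Proof of Theorem 1

We follow the conditional-independence argument of Tyagi and Watanabe [16]. Purify Alice's initial state, project $Q^n$ onto $|0\rangle^{\otimes n}$, and normalize. The resulting product state has fidelity at least $1-\mu/2$ with the original. Running the protocol on it therefore changes the law of $(S_A,S_B,C)$ by at most $\theta\triangleq\sqrt{\mu/2}$ in total variation.

Local operations and public messages preserve the product form conditionally on the transcript. In the modified run, $S_A$ and $S_B$ are thus independent given $C$. The law of $(S_A,C)$ is within $\theta+\delta/2$ of one in which $S_A$ is uniform and independent of $C$, and under that law any guess made from $C$ is right with probability $e^{-K}$. Hence
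$$
1-\epsilon-\theta\le e^{-K}+\theta+\delta/2. \tag{A1}
$$

Set $a\triangleq1-5\sqrt\mu-\epsilon-2\delta$ and $p\triangleq\epsilon+\sqrt\mu$. We may assume $a>0$ and $K>0$, so that $e^{-K}\le\frac12$. Then (A1) gives both $a\le e^{-K}$ and $1\le2\epsilon+\delta+4\theta$, and the latter implies $a\le p$. Since also $p\le1-a$, we obtain $\mathbb H_b(p)\ge\mathbb H_b(a)\ge a\log(1/a)\ge aK$. ∎

## Appendix B: Proof of Theorems 4 and 5

We use two lemmas. The first is the formula of [9, 10] after a change of variables.

**Lemma 1.** *For states $\rho,\sigma$ and $0<t<1$, let*
$$
J_t(\rho,\sigma)\triangleq\inf_T\Big\{t\operatorname{tr}\big[\rho(\mathbf 1-T)^\dagger(\mathbf 1-T)\big]+\bar t\operatorname{tr}\big[\sigma TT^\dagger\big]\Big\},
$$
*where $T$ ranges over bounded operators. Then*
$$
\mathbb D(\rho\|\sigma)=\int_0^1\Big(\frac1t-\frac{J_t(\rho,\sigma)}{t^2\bar t}\Big)dt,
$$
*and the negative part of the integrand is integrable.*

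*Proof.* With the notation of (1) and $T_{ji}\triangleq\langle b_j|T|a_i\rangle$, the expression in braces is
$$
\sum_{i,j}\Big(t\,r_i\,|\langle b_j|a_i\rangle-T_{ji}|^2+\bar t\,s_j\,|T_{ji}|^2\Big).
$$
Minimizing each entry separately gives $J_t=\sum_{i,j} w_{ij}\,t\bar t\,r_is_j/(tr_i+\bar ts_j)$. In infinite dimension this value is approached by optimizing finitely many entries and setting the others to zero, because $\sum_{i,j} w_{ij}r_i=1$. Hence the integrand equals
$$
\sum_{i,j}w_{ij}\frac{r_i(r_i-s_j)}{tr_i+\bar ts_j}.
$$
Each term has constant sign in $t$ and integrates to $w_{ij}r_i\log(r_i/s_j)\ge-w_{ij}s_j$. Since $\sum_{i,j} w_{ij}s_j\le1$, the negative terms have an integrable sum, and we may integrate term by term. ∎

The second lemma says that Bob's states are close whenever an operator outside his system, of any norm, nearly exchanges their purifications.

**Lemma 2.** *Let $\psi^0,\psi^1\in\mathcal H_B\otimes\mathcal H_{B'}$ purify $\rho_B^0,\rho_B^1$. For every bounded operator $Y$ on $B'$,*
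$$
\|Y\psi^1-\psi^0\|^2+\|Y^\dagger\psi^0-\psi^1\|^2\ge\beta(\rho_B^0,\rho_B^1)^2 .
$$

*Proof.* Let $M\triangleq\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix}$ and $W\triangleq2Y(\mathbf 1+Y^\dagger Y)^{-1}$, so that $\|W\|\le1$. Since $M$ is self-adjoint,
$$
(\mathbf 1-M)^2\ge(\mathbf 1-M)^2(\mathbf 1+M^2)^{-1}=\begin{pmatrix}\mathbf 1&-W\\-W^\dagger&\mathbf 1\end{pmatrix}.
$$
Taking the expectation in $\psi^0\oplus\psi^1$ shows that the left side of the claim is at least $2-2\operatorname{Re}\langle\psi^0|W|\psi^1\rangle$. This is the squared distance between $\psi^0\oplus0$ and $W\psi^1\oplus(\mathbf 1-W^\dagger W)^{1/2}\psi^1$. These vectors purify $\rho_B^0$ and $\rho_B^1$, so Uhlmann's theorem applies. ∎

*Proof of Theorem 5.* Choose phases so that $c\triangleq\langle\phi^0|\phi^1\rangle=\sqrt y$. Purify $\nu$ on a large enough system $G$ and set $\Phi^x\triangleq\phi^x\otimes|\nu\rangle_{A''G}$. Uhlmann's theorem provides purifications $\psi^x$ of $\rho_A^x$ with
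$$
\|\psi^0-\Phi^0\|+\|\psi^1-\Phi^1\|=\epsilon .
$$
Through the isometric extension of the channel, we regard $\mathcal H_A$ as a subspace of $\mathcal H_B\otimes\mathcal H_E$. Define
$$
d_t\triangleq J_t(\rho_E^1,\rho_E^0)-J_t(\rho_{BE}^1,\rho_{BE}^0).
$$
Both terms are infima of $t\|(\mathbf 1-T)\psi^1\|^2+\bar t\|T^\dagger\psi^0\|^2$, the first over $T$ on $E$ and the second over $T$ on $BE$. Thus $d_t\ge0$. Lemma 1 and $t^2\bar t\le\frac14$ give, with infinite values allowed,
$$
\mathbb D(\rho_A^1\|\rho_A^0)\ge\mathbb D(\rho_E^1\|\rho_E^0)+4\int_0^1d_t\,dt. \tag{B1}
$$

We now complete the square. Let
$$
L_t(T)\triangleq t\,\|(\mathbf 1-T)\psi^1-\bar tc\,\psi^0\|^2+\bar t\,\|T^\dagger\psi^0-tc\,\psi^1\|^2 .
$$
The two cross terms add up to $-2t\bar tc\operatorname{Re}\langle\psi^0|\psi^1\rangle$, which does not depend on $T$. So $L_t$ differs from the previous cost by a constant, and
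$$
d_t=\inf_{T\text{ on }E}L_t(T)-\inf_{T\text{ on }BE}L_t(T). \tag{B2}
$$

To bound the second infimum, let $P_x$ be the projector of $BE$ onto $\phi^x\otimes\mathcal H_{A''}$, and take $T=tP_1+\bar t(\mathbf 1-P_0)$. Then
$$
0\le T\le\mathbf 1,\qquad(\mathbf 1-T)\Phi^1=\bar tc\,\Phi^0,\qquad T\Phi^0=tc\,\Phi^1 .
$$
Both vectors in $L_t(T)$ would vanish with $\Phi^x$ in place of $\psi^x$, so each has norm at most $\epsilon$. Hence
$$
\inf_{T\text{ on }BE}L_t(T)\le\epsilon^2. \tag{B3}
$$

To bound the first infimum, we compare $t$ with $\bar t$. Let $T$ and $T'$ act on $E$, and set $k\triangleq c(t-\bar t)$. Apply $t\|a\|^2+\bar t\|b\|^2\ge t\bar t\|a-b\|^2$ to the first terms of $L_t(T)$ and $L_{\bar t}(T')$, and then to their second terms. This gives
$$
\begin{aligned}
L_t(T)+L_{\bar t}(T')&\ge t\bar t\,\Big(\|(T-T')\psi^1-k\psi^0\|^2+\|(T-T')^\dagger\psi^0-k\psi^1\|^2\Big)\\
&\ge t\bar t\,k^2\,\beta(\rho_B^0,\rho_B^1)^2 .
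\end{aligned} \tag{B4}
$$
The last step is Lemma 2 with $Y=(T-T')/k$, and is trivial if $k=0$.

Combining (B2)–(B4), we obtain
$$
d_t+d_{\bar t}\ge y\,t\bar t\,(2t-1)^2\,\beta(\rho_B^0,\rho_B^1)^2-2\epsilon^2 .
$$
Since $\int_0^1t\bar t(2t-1)^2dt=\frac1{30}$, integrating and substituting in (B1) yields (5). ∎

*Proof of Theorem 4.* It remains to compare constants. Write
$$
s\triangleq\sqrt{1-y},\qquad\lambda\triangleq\sqrt\eta+2\delta,\qquad u\triangleq\lambda+\sqrt{(2s\lambda+\lambda^2)/y},\qquad C_B\triangleq C(\rho_B^0,\rho_B^1).
$$
Hypothesis (4) reads $u^2+2s\delta+\delta^2\le C_B^2$. Monotonicity and the triangle inequality give $C_B\le s+\delta$. Hence $u\le s$ and $u\le C_B$, and
$$
y(u-\lambda)^2=2s\lambda+\lambda^2\ge2u\lambda+y\lambda^2 .
$$
Expanding gives $yu\ge2(1+y)\lambda\ge4\sqrt y\,\lambda$; this also holds if $u=0$, since then $\lambda=0$. Therefore
$$
16\lambda^2\le yC_B^2\le1 .
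$$
In particular, $\eta\le\frac1{16}$ and $\delta^2\le\frac1{16}$. By (2), we have $y\,\beta(\rho_B^0,\rho_B^1)^2\ge16\lambda^2$ and $\epsilon^2\le\frac{16}{15}\delta^2$. It follows that
$$
\frac y{15}\beta(\rho_B^0,\rho_B^1)^2-4\epsilon^2\ \ge\ \frac{16}{15}(\lambda^2-4\delta^2)\ \ge\ \frac{16}{15}\eta\ \ge\ \frac\eta{1-\eta}\ \ge\ -\log(1-\eta),
$$
and Theorem 5 gives the claim. ∎

## References

[1] M. Tahmasbi and M. R. Bloch, "Toward undetectable quantum key distribution over bosonic channels," arXiv:1904.12363.

[2] C. A. Fuchs and A. Peres, "Quantum state disturbance vs. information gain: Uncertainty relations for quantum information," Phys. Rev. A **53**, 2038 (1996).

[3] J. M. Arrazola and V. Scarani, "Covert quantum communication," Phys. Rev. Lett. **117**, 250503 (2016).

[4] M. M. Wilde, "Recoverability in quantum information theory," Proc. R. Soc. A **471**, 20150338 (2015).

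[5] M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, "Universal recovery maps and approximate sufficiency of quantum relative entropy," Ann. Henri Poincaré **19**, 2955 (2018).

[6] M. Lemm and M. M. Wilde, "Information-theoretic limitations on approximate quantum cloning and broadcasting," arXiv:1608.07569.

[7] D. Sutter, M. Tomamichel, and A. W. Harrow, "Strengthened monotonicity of relative entropy via pinched Petz recovery map," arXiv:1507.00303.

[8] T.-H. Yang, "Quantum data processing equality," arXiv:2609.33815.

[9] W. Pusz and S. L. Woronowicz, "Form convex functions and the WYDL and other inequalities," Lett. Math. Phys. **2**, 505 (1978).

[10] H. Kosaki, "Relative entropy of states: a variational expression," J. Operator Theory **16**, 335 (1986).

[11] E. A. Carlen and A. Vershynina, "Recovery map stability for the data processing inequality," arXiv:1710.02409.

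[12] T.-H. Yang, "Improved estimate of local Markovianity for quantum Gibbs states," arXiv:2609.38007.

[13] A. Uhlmann, "The 'transition probability' in the state space of a ∗-algebra," Rep. Math. Phys. **9**, 273 (1976).

[14] J. Hou and X. Qi, "Fidelity of states in infinite dimensional quantum systems," arXiv:1107.0354.

[15] R. Renner, "Security of quantum key distribution," Int. J. Quantum Inf. **6**, 1 (2008).

[16] H. Tyagi and S. Watanabe, "Converses for secret key agreement and secure computing," IEEE Trans. Inf. Theory **61**, 4809 (2015).
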